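\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\loc}{\mathrm{loc}}
\newcommand*{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Axisymmetric viscous plasmas by energy estimates]{Axisymmetric Viscous Plasmas: a Short Proof of Global Well-Posedness by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ars\'enio, Hassainia and Houamed proved that large axisymmetric data give rise to unique global solutions of the incompressible Navier--Stokes--Maxwell equations once the speed of light $c$ is large, with bounds that do not depend on $c$. We give a short, self-contained proof of their theorem, including its endpoint Besov bounds. It uses no Strichartz estimates, maximal regularity or paraproducts.

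For a given velocity, Maxwell's system is linear. We estimate it in $L^2$ and in $H^3$, and interpolate its solution operator. A single $L^{12/5}$ estimate on $B_\theta/r$ then closes a continuity argument in one norm of the velocity. Strong convergence to magnetohydrodynamics follows from the same estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We study the Navier--Stokes--Maxwell system
\begin{equation}\label{NSM}
\begin{cases}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=j\times B, & \div u=0,\\
c^{-1}\partial_tE-\curl B=-j, & \div E=0,\\
c^{-1}\partial_tB+\curl E=0, & \div B=0,\\
j=\sigma\big(cE+P(u\times B)\big),
\end{cases}
\end{equation}
on $\mathbb R^+\times\mathbb R^3$. It couples the velocity $u$ of a conducting fluid to an electromagnetic field $(E,B)$ through the current $j$. The viscosity $\nu$, the conductivity $\sigma$ and the speed of light $c$ are positive, and $P$ is the Leray projector. Smooth solutions satisfy
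\begin{equation}\label{energy}
\norm{(u,E,B)(t)}_{L^2}^2+2\int_0^t\Big(\nu\norm{\nabla u}_{L^2}^2+\sigma^{-1}\norm{j}_{L^2}^2\Big)d\tau\le\norm{(u_0,E_0,B_0)}_{L^2}^2,
\end{equation}
with equality. The formal limit of \eqref{NSM} as $c\to\infty$ is
\begin{equation}\label{MHD}\tag{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=B\cdot\nabla B, & \div u=0,\\
\partial_tB+u\cdot\nabla B-\sigma^{-1}\Delta B=B\cdot\nabla u, & \div B=0.
\end{cases}
\end{equation}

In the plane, Masmoudi \cite{M} constructed global solutions for electromagnetic fields in $H^s$, $s>0$, and Ars\'enio and Gallagher \cite{AG} obtained bounds independent of $c$. In three dimensions, small data were treated by Ibrahim and Keraani \cite{IK} and by Germain, Ibrahim and Masmoudi \cite{GIM}. Decay rates for small solutions are due to Houamed, Ibrahim and Said-Houari \cite{HIS}, uniformly in $c$, and to Said-Houari \cite{SH}. Our subject is the large-data theorem of Ars\'enio, Hassainia and Houamed \cite{AHH}, for which we know of no proof other than the original one.

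\subsection{The axisymmetric setting}

Let $(r,\theta,z)$ be cylindrical coordinates. We call $(u,E,B)$ \emph{admissible} if the three fields are divergence free, $u$ and $E$ are axisymmetric without swirl, and $B$ is axisymmetric with pure swirl:
\[
u=u_r(r,z)e_r+u_z(r,z)e_z,\qquad E=E_r(r,z)e_r+E_z(r,z)e_z,\qquad B=B_\theta(r,z)e_\theta .
\]
The vorticity $\omega=\curl u$ then has pure swirl too, and we set
\[
\Omega=\frac{\omega_\theta}{r},\qquad \Gamma=\frac{B_\theta}{r}.
\]
The equations for these quotients contain no stretching term. This was used by Ladyzhenskaya \cite{L68} and by Ukhovskii and Yudovich \cite{UY} for the Navier--Stokes equations, and by Lei \cite{Lei} in magnetohydrodynamics.

\subsection{Aims and main results}

Our aim is a simple proof of the following result, which is \cite[Theorem 1.1]{AHH}. In the two statements below, time norms are taken over $\mathbb R^+$.

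\begin{thm}[Global well-posedness]\label{thm:main}
Let $(u_0^c,E_0^c,B_0^c)_{c>0}$ be admissible data, set $j_0^c=\sigma(cE_0^c+P(u_0^c\times B_0^c))$, and suppose that
\[
M_0=\sup_{c>0}\Big(\norm{u_0^c}_{H^1}+\norm{\Omega_0^c}_{L^2}+\norm{(E_0^c,B_0^c)}_{H^{3/2}}+c^{-1}\norm{(E_0^c,B_0^c)}_{\dot B^{5/2}_{2,1}}+\norm{j_0^c}_{H^{1/2}}\Big)<\infty .
\]
There is $c_0=c_0(\nu,\sigma,M_0)$ such that, for every $c>c_0$, the system \eqref{NSM} has a global admissible solution with these data, which satisfies
\begin{gather*}
u^c\in L^\infty H^1,\qquad \nabla u^c\in L^2H^1,\qquad \Omega^c\in L^\infty L^2\cap L^2\dot H^1,\\
(E^c,B^c)\in L^\infty H^{3/2}\cap L^2\dot B^{5/2}_{2,1},\qquad c^{-1}(E^c,B^c)\in L^\infty\dot B^{5/2}_{2,1},\\
cE^c\in L^2H^{3/2},\qquad B^c\in L^2\dot H^1,\qquad j^c\in L^pH^{1/2}\quad(2\le p\le\infty),
\end{gather*}
uniformly in $c>c_0$. It is unique among all weak solutions obeying \eqref{energy}. If the family $(E_0^c,B_0^c)$ is also bounded in $\dot B^{5/2}_{2,1}$, then $(E^c,B^c)_{c>c_0}$ is bounded in $L^\infty\dot B^{5/2}_{2,1}$.
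\end{thm}

With little additional work we also recover \cite[Theorem 1.3]{AHH}. Write
\[
\norm f_{Y^s}=\norm f_{L^\infty H^s}+\norm{\nabla f}_{L^2H^s}.
\]

\begin{thm}[Strong singular limit]\label{thm:limit}
In the setting of Theorem \ref{thm:main}, suppose that $(u_0^c,B_0^c)\to(u_0,B_0)$ in $H^1\times L^2$ as $c\to\infty$. Then \eqref{MHD} has a unique solution $(u,B)\in Y^1\times Y^{3/2}$ with data $(u_0,B_0)$, and $(u^c,B^c)\to(u,B)$ in $Y^1\times Y^s$ for $0\le s<\frac32$. The value $s=\frac32$ is allowed if, in addition, $(E_0^c,B_0^c)\to(0,B_0)$ in $\dot H^{3/2}$ and $c^{-1}(E_0^c,B_0^c)\to0$ in $\dot B^{5/2}_{2,1}$.
\end{thm}

\subsection{Ingredients of the proof}

We keep the guiding idea of \cite{AHH}: the displacement current $c^{-1}\partial_tE$, and the term $c^{-2}\partial_t^2\Gamma$ in the equation for $\Gamma$, are treated as errors in the a priori estimates for \eqref{MHD}. The observation that symmetry removes the derivative of $u$ from $\curl(u\times B)$ also comes from that paper.

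The proof given there relies on the damped Strichartz and maximal regularity estimates of \cite{AH}, on a refined paraproduct law, and on a Hardy inequality derived from a multiplier theorem. It closes through a polynomial inequality for a sum of eleven norms, and the last assertion of the theorem requires a second bootstrap. Two observations let us dispense with all of this.

\begin{enumerate}
\item \emph{One can interpolate the solution operator instead of estimating products at fractional regularity.} The map $B\mapsto P(u\times B)$ is bounded on $L^2$ and on $H^3$, with norm $\lesssim\norm{\nabla u}_{H^1}$, by the Leibniz rule. So if $\norm u_{Y^1}\le K$, Gr\"onwall's lemma bounds the linear Maxwell flow on both spaces, uniformly in $c$ and in time. The space $B^{5/2}_{2,1}$ lies strictly between them and is no longer an endpoint. The price is a constant of size $e^{CK^2}$.

\item \emph{The exponent $12/5$ makes that price irrelevant.} In \cite{AHH}, $\Gamma$ is estimated in $L^2$ and $L^3$. In $L^3$ the error is only bounded as $c\to\infty$, so its size has to be tracked. In $L^{12/5}$ it is $O(c^{-1/4})$, and the estimate still yields $\Gamma\in L^4_{t,x}$. By a weighted Ladyzhenskaya inequality, this one norm controls the magnetic forcing of both $\Omega$ and $\omega$.
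\end{enumerate}
As a result, the only quantity in our continuity argument is $\norm u_{Y^1}$.

The individual tools are classical, and we prove them where they are needed. The functional in Lemma \ref{lem:lyapunov} is a compensated energy in the tradition of \cite{UKS}. Closely related functionals are used for the Navier--Stokes--Maxwell system in \cite{HIS,SH}, and for the Euler--Maxwell system, with parameter-dependent weights, in \cite{CPSX}. Sobolev bounds of order $s<\frac32$ for Maxwell's system with a given velocity appear in \cite{AG} and \cite[Appendix E]{KLN}. The dyadic argument in Proposition \ref{prop:linear} is real interpolation \cite{BL} carried out by hand. The uniqueness proof is the usual relative energy argument, as in \cite{AHH,AS}. We use without proof only textbook facts: Sobolev and interpolation inequalities, the boundedness of $P$, the tame product estimate in $H^m$, and the contraction principle.

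\subsection{Notation and normalization}

The fields $\sigma(u,E,B,j)(\sigma t,x)$ solve \eqref{NSM} with $(\nu,\sigma,c)$ replaced by $(\sigma\nu,1,\sigma c)$. We therefore assume that $\sigma=1$, and we only consider $c\ge1$. We drop the superscript $c$ and write
\[
U=(E,B),\qquad F=P(u\times B),\qquad D=c^{-1}\partial_tE=\curl B-j .
\]
The norm of $L^p(\mathbb R^3)$ is $\norm\cdot_p$. A function of $x$ is called \emph{smooth} if it lies in every $H^m$, and a function of $(t,x)$ if it lies in every $C^\infty([0,T];H^m)$. Constants implied by $\lesssim$ depend at most on $\nu$. Constants $C_K$ may also depend on the numbers $M$ and $K$ introduced below, but never on $c$ or $T$.

Let $\Delta_0$ be the Fourier projection onto $\{|\xi|<2\}$ and, for $k\ge1$, let $\Delta_k$ be the projection onto $\{2^k\le|\xi|<2^{k+1}\}$. We set $\norm f_{B^{5/2}_{2,1}}=\sum_{k\ge0}2^{5k/2}\norm{\Delta_kf}_2$. This norm dominates that of $H^{5/2}$ and is equivalent to $\norm f_2+\norm f_{\dot B^{5/2}_{2,1}}$. Moreover,
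\begin{equation}\label{besov}
\norm f_{\dot B^{5/2}_{2,1}}\lesssim\norm{\nabla f}_2+\sum_{k\ge1}2^{5k/2}\norm{\Delta_kf}_2 .
\end{equation}
Since $cE_0=j_0-P(u_0\times B_0)$, the product law \eqref{P2} below shows that the data of Theorem \ref{thm:main} satisfy
\begin{equation}\label{H}
\norm{u_0}_{H^1}+\norm{\Omega_0}_2+\norm{U_0}_{H^{3/2}}+c^{-1}\norm{U_0}_{B^{5/2}_{2,1}}+\norm{cE_0}_{H^{1/2}}\le M,
\end{equation}
with $M$ independent of $c\ge1$.

\section{Axisymmetric identities, a Hardy inequality and product laws}

Let $R$ range over the orthogonal maps that fix $e_z$. A field $v$ is axisymmetric without swirl exactly when $v(Rx)=Rv(x)$ for all $R$, and it is axisymmetric with pure swirl exactly when $v(Rx)=(\det R)Rv(x)$ for all $R$. Hence radial Fourier multipliers preserve admissibility. So does the flow of \eqref{NSM}, in any class where solutions are unique, since the system is invariant under these symmetries.

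Write $v^\perp=e_z\times v$, so that a field with pure swirl reads $B=\Gamma x^\perp$. If $v$ is axisymmetric, differentiating $v(Rx)=Rv(x)$ in the angle of rotation gives $x^\perp\cdot\nabla v=v^\perp$. If also $\div v=0$, it follows that
\begin{equation}\label{id1}
B\cdot\nabla v=\Gamma v^\perp,\qquad \curl(v\times B)=\Gamma v^\perp-v\cdot\nabla B=-(v\cdot\nabla\Gamma)\,x^\perp .
\end{equation}
Direct differentiation also gives
\begin{equation}\label{id2}
\curl B=\nabla\Gamma\times x^\perp+2\Gamma e_z,\qquad \Delta B=(\Lambda\Gamma)\,x^\perp,\quad\text{where }\Lambda=\Delta+\tfrac2r\partial_r .
\end{equation}

\begin{lem}\label{lem:hardy}
If $B=\Gamma x^\perp$ is smooth and has pure swirl, then $\Gamma$ is smooth and
\begin{gather}
\norm\Gamma_{H^s}\le\norm{\nabla B}_{H^s}\qquad(s\ge0),\label{hardy}\\
-\int(\Lambda\Gamma)|\Gamma|^{p-2}\Gamma\,dx\ge\frac{4(p-1)}{p^2}\norm{\nabla|\Gamma|^{p/2}}_2^2\qquad(p\ge2),\label{dissip}\\
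\norm{\Gamma B}_2^2\lesssim\norm B_2^{4/5}\norm{\nabla B}_2^{4/5}\norm\Gamma_4^{12/5}.\label{lady}
\end{gather}
\end{lem}

\begin{proof}
The function $g=e_z\cdot\curl B$ equals $r^{-1}\partial_r(rB_\theta)$. Integrating from the axis, we get
\[
\Gamma(x)=\int_0^1\lambda\,g(\lambda x_1,\lambda x_2,x_3)\,d\lambda .
\]
By Plancherel's theorem, $\norm{g(\lambda x_1,\lambda x_2,x_3)}_{H^s}\le\lambda^{-1}\norm g_{H^s}$ for $0<\lambda\le1$ and $s\ge0$. This proves \eqref{hardy}.

In \eqref{dissip}, the Laplacian contributes the right-hand side, and $\frac2r\partial_r$ contributes $\frac{4\pi}p\int_{\mathbb R}|\Gamma(0,z)|^pdz\ge0$.

For \eqref{lady} we use Ladyzhenskaya's planar argument \cite{L59} with a weight. Let $h=B_\theta$. Integrating from infinity in either variable, we find
\[
rh(r,z)^2\le2\int_0^\infty|h\,\partial_rh|(r',z)\,r'dr',\qquad rh(r,z)^2\le2\int_{\mathbb R}|h\,\partial_zh|(r,z')\,r\,dz'.
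\]
Multiplying these bounds and integrating in $dr\,dz$ gives $\int r|B|^4dx\lesssim\norm B_2^2\norm{\nabla B}_2^2$. Since $\Gamma^2|B|^2=(r|B|^4)^{2/5}(\Gamma^4)^{3/5}$, H\"older's inequality concludes the proof.
\end{proof}

\begin{lem}\label{lem:product}
For smooth admissible $u$ and $B$, the field $F=P(u\times B)$ satisfies
\begin{align}
\norm F_{H^m}&\lesssim\norm{\nabla u}_{H^1}\norm B_{H^m}\qquad(m=0,3),\label{P1}\\
\norm F_{H^{1/2}}&\lesssim\norm{\nabla u}_2\norm B_{H^1},\label{P2}\\
\norm F_{\dot H^2}&\lesssim\norm{\nabla u}_{H^1}\norm B_{H^{3/2}}+\norm{\nabla u}_2\norm{\nabla B}_{H^{3/2}}.\label{P3}
\end{align}
The bound \eqref{P2} holds for all $u,B\in H^1$.
\end{lem}

\begin{proof}
The case $m=0$ of \eqref{P1} follows from $\norm u_\infty\lesssim\norm{\nabla u}_{H^1}$. Next, $\div F=0$ and, by \eqref{id1},
\[
\curl F=\Gamma u^\perp-u\cdot\nabla B .
\]
Thus $\curl F$ is a sum of products $u_if$, where $f$ is $\Gamma$ or an entry of $\nabla B$. In both cases $\norm f_{H^s}\le\norm{\nabla B}_{H^s}$, by \eqref{hardy}. The Leibniz rule gives
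\begin{gather*}
\norm{u_if}_{H^2}\lesssim\norm u_\infty\norm f_{H^2}+\norm{\nabla u}_4\norm{\nabla f}_4+\norm{\nabla u}_{H^1}\norm f_\infty\lesssim\norm{\nabla u}_{H^1}\norm f_{H^2},\\
\norm{\nabla(u_if)}_2\le\norm{\nabla u}_6\norm f_3+\norm u_6\norm{\nabla f}_3 .
\end{gather*}
These imply the case $m=3$ of \eqref{P1} and, as $H^{1/2}\subset L^3$, the bound \eqref{P3}. Finally, H\"older's inequality bounds $u\times B$ and its gradient in $L^{3/2}\subset H^{-1/2}$ by a multiple of $\norm{\nabla u}_2\norm B_{H^1}$, which gives \eqref{P2}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section and the next, $(u,U)$ is a smooth admissible solution of \eqref{NSM} on $[0,T]$ whose data satisfy \eqref{H}. All time norms are taken over $[0,T]$.

\subsection{Controlling the velocity}

The velocity is bounded as soon as $\Gamma$ is bounded in $L^4L^4$ and the displacement current is small.

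\begin{prop}\label{prop:velocity}
For every $A>0$ there is a number $\Phi=\Phi(\nu,M,A)\ge M$ such that the conditions
\begin{equation}\label{conditions}
\norm\Gamma_{L^4L^4}\le A,\qquad \norm D_{L^2H^1}\big(1+\norm B_{L^\infty H^{3/2}}\big)\le1
\end{equation}
imply $\norm u_{Y^1}+\norm\Omega_{Y^0}\le\Phi$.
\end{prop}

\begin{proof}
By \eqref{hardy} and \eqref{conditions},
\[
\norm{\Gamma D}_{L^2L^2}+\norm{D\times B}_{L^2L^2}\lesssim\norm{(\Gamma,B)}_{L^\infty L^3}\norm D_{L^2L^6}\lesssim1 .
\]
The vorticity $\omega=\Omega x^\perp$ solves
\begin{equation}\label{vorticity}
\partial_t\omega-\nu\Delta\omega=\curl(u\times\omega)+\curl(j\times B).
\end{equation}
In view of \eqref{id1}, \eqref{id2} and $j=\curl B-D$, this means that
\[
\partial_t\Omega+u\cdot\nabla\Omega-\nu\Lambda\Omega=-j\cdot\nabla\Gamma=-\partial_z(\Gamma^2)+\div(\Gamma D).
\]
We multiply by $\Omega$, integrate by parts and apply \eqref{dissip} to $\Omega$ with $p=2$. This gives
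\begin{equation}\label{Omega}
\norm\Omega_{Y^0}\lesssim\norm{\Omega_0}_2+\norm{\Gamma^2}_{L^2L^2}+\norm{\Gamma D}_{L^2L^2}\lesssim M+A^2+1 .
\end{equation}

By \eqref{id1} again, $\curl(u\times\omega)=\Omega u^\perp-u\cdot\nabla\omega$ and $j\times B=\Gamma B^\perp-D\times B-\frac12\nabla|B|^2$. Testing \eqref{vorticity} with $\omega$ therefore yields
\[
\frac12\frac d{dt}\norm\omega_2^2+\nu\norm{\nabla\omega}_2^2\le\norm\Omega_2\norm u_6\norm\omega_3+\big(\norm{\Gamma B}_2+\norm{D\times B}_2\big)\norm{\nabla\omega}_2 .
\]
Here $\norm u_6\norm\omega_3\lesssim\norm\omega_2^{3/2}\norm{\nabla\omega}_2^{1/2}$. By Young's inequality,
\[
\norm\omega_{Y^0}^2\lesssim M^2+\norm\Omega_{L^\infty L^2}^{4/3}\norm\omega_{L^2L^2}^2+\norm{\Gamma B}_{L^2L^2}^2+1 .
\]
The energy inequality gives $\norm u_{Y^0}+\norm B_{L^\infty L^2}\lesssim M$ and $\norm{\nabla B}_{L^2L^2}=\norm{j+D}_{L^2L^2}\le M+1$. So \eqref{lady} and H\"older's inequality in time give $\norm{\Gamma B}_{L^2L^2}^2\lesssim(M+1)^{8/5}A^{12/5}$. Together with \eqref{Omega}, this bounds $\norm\omega_{Y^0}$, and hence $\norm u_{Y^1}$, in terms of $\nu$, $M$ and $A$.
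\end{proof}

\subsection{Controlling the electromagnetic field}

From here to the end of Section \ref{sec:asymptotic} we assume that
\begin{equation}\label{K}
\norm u_{Y^1}\le K .
\end{equation}
We regard $u$ as given, so that $U$ solves the linear system
\begin{equation}\label{maxwell}
\partial_tE=c\curl B-c^2E-cF,\qquad\partial_tB=-c\curl E,\qquad F=P(u\times B).
\end{equation}
Its dissipation is described by the Fourier multiplier
\begin{equation}\label{mu}
\mu(\xi)=\frac{c|\xi|}{\sqrt{c^2+|\xi|^2}},\qquad\text{which satisfies}\quad\mu\le c\quad\text{and}\quad|\xi|\le\mu+c^{-1}|\xi|\mu .
\end{equation}

\begin{lem}\label{lem:lyapunov}
Let $U$ be a smooth divergence-free solution of \eqref{maxwell}, and set
\[
L(t,\xi)=|\hat U|^2-\eta\operatorname{Re}\langle\hat E,i\xi\times\hat B\rangle_{\mathbb C^3},\qquad\eta=\frac c{c^2+|\xi|^2}.
\]
Then $\frac34|\hat U|^2\le L\le\frac54|\hat U|^2$ and
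\begin{equation}\label{lyapunov}
\partial_tL+\tfrac14\big(c^2|\hat E|^2+\mu^2|\hat B|^2\big)\le5|\hat F|^2 .
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $\eta|\xi|\le\frac12$. Since $\hat E$ and $\hat B$ are orthogonal to $\xi$,
\begin{align*}
\partial_t|\hat U|^2&=-2c^2|\hat E|^2-2c\operatorname{Re}\langle\hat F,\hat E\rangle,\\
\partial_t\operatorname{Re}\langle\hat E,i\xi\times\hat B\rangle&=c|\xi|^2\big(|\hat B|^2-|\hat E|^2\big)-c\operatorname{Re}\langle c\hat E+\hat F,i\xi\times\hat B\rangle .
\end{align*}
Let $a=c|\hat E|$ and $b=\mu|\hat B|$. Using $\eta c|\xi|^2=\mu^2\le c^2$ and $\eta c|\xi|\le\mu$, we obtain
\[
\partial_tL\le-a^2-b^2+ab+(2a+b)|\hat F|\le-\tfrac14(a^2+b^2)+5|\hat F|^2 .\qedhere
\]
\end{proof}

The norm naturally attached to \eqref{lyapunov} is
\[
\norm U_X=\norm U_{L^\infty L^2}+\norm{cE}_{L^2L^2}+\norm{\mu U}_{L^2L^2}.
\]

\begin{prop}\label{prop:linear}
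For $\frac32\le s\le\frac52$ and $l\ge0$,
\begin{equation}\label{envelope}
2^{ls}\norm{\Delta_lU}_X\le C_K\sum_{k\ge0}2^{-|k-l|/2}\,2^{ks}\norm{\Delta_kU_0}_2 .
\end{equation}
In particular,
\begin{gather}
\norm U_{L^\infty H^s}+\norm{cE}_{L^2H^s}+\norm{\mu U}_{L^2H^s}\le C_K\norm{U_0}_{H^s}\le C_Kc^{\,s-3/2},\label{sobolev}\\
\norm U_{L^\infty B^{5/2}_{2,1}}\le\sum_{l\ge0}2^{5l/2}\norm{\Delta_lU}_X\le C_K\norm{U_0}_{B^{5/2}_{2,1}}.\label{besov-bound}
\end{gather}
\end{prop}

\begin{proof}
As $u$ is smooth, \eqref{maxwell} is a bounded perturbation of a unitary group on each $H^m$. It thus has a unique smooth solution $U^k$ with data $\Delta_kU_0$, and $U^k$ is admissible by uniqueness.

Let $m\in\{0,3\}$. We apply \eqref{lyapunov} to $U^k$, multiply by $(1+|\xi|^2)^m$ and integrate in $\xi$. By \eqref{P1}, the right-hand side is $\lesssim\norm{\nabla u}_{H^1}^2\norm{U^k}_{H^m}^2$. Gr\"onwall's lemma and \eqref{K} give
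\[
\norm{(1-\Delta)^{m/2}U^k}_X\le C_K\norm{\Delta_kU_0}_{H^m}.
\]
Taking the better of the two values of $m$, we find
\[
\norm{\Delta_lU^k}_X\le C_K\min\big(1,2^{3(k-l)}\big)\norm{\Delta_kU_0}_2 .
\]
The estimate with $m=0$, applied to $U-\sum_{k\le N}U^k$, shows that $U=\sum_kU^k$ in $X$. Since $\min(s,3-s)\ge\frac12$, summing over $k$ proves \eqref{envelope}.

Young's convolution inequality in $\ell^2$ and in $\ell^1$ now gives \eqref{sobolev} and \eqref{besov-bound}. The last inequality in \eqref{sobolev} follows from \eqref{H} by interpolating between $H^{3/2}$ and $H^{5/2}$.
\end{proof}

\begin{cor}\label{cor:current}
Let $G=\curl B-F$. Then
\[
\norm{\nabla U}_{L^2H^{3/2}}+\norm G_{L^\infty H^{1/2}}+\norm j_{L^2H^{1/2}}+\norm j_{L^\infty H^{1/2}}\le C_K .
\]
\end{cor}

\begin{proof}
By \eqref{mu} and \eqref{sobolev}, $\norm{\nabla U}_{L^2H^{3/2}}\le\norm{\mu U}_{L^2H^{3/2}}+c^{-1}\norm{\mu U}_{L^2H^{5/2}}\le C_K$. By \eqref{P2}, $F$ is bounded in $L^2H^{1/2}\cap L^\infty H^{1/2}$, and the bound on $G$ follows. The first equation in \eqref{maxwell} integrates to
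\[
cE(t)=e^{-c^2t}cE_0+\int_0^tc^2e^{-c^2(t-\tau)}G(\tau)\,d\tau ,
\]
so $\norm{cE}_{L^\infty H^{1/2}}\le M+\norm G_{L^\infty H^{1/2}}$. Since $cE$ is bounded in $L^2H^{1/2}$ by \eqref{sobolev}, both bounds on $j=cE+F$ follow.
\end{proof}

One electromagnetic bound in Theorem \ref{thm:main} is still missing. It plays no role in the existence proof.

\begin{cor}\label{cor:besov}
We have $\norm U_{L^2\dot B^{5/2}_{2,1}}\le C_K$.
\end{cor}

\begin{proof}
We use \eqref{besov}, where the term $\nabla U$ is covered by Corollary \ref{cor:current}. If $2^k>c$, then $\mu\ge c/\sqrt2$ on the $k$-th annulus. By \eqref{besov-bound}, these blocks contribute at most $C_Kc^{-1}\norm{U_0}_{B^{5/2}_{2,1}}\le C_K$.

If $2\le2^k\le c$, then $\mu^2\ge4^k/5$ on the $k$-th annulus, so \eqref{lyapunov} gives $\partial_tL+4^kL/25\le5|\hat F|^2$ there. Hence
\[
\norm{\Delta_kU(t)}_2\lesssim e^{-4^kt/50}\norm{\Delta_kU_0}_2+g_k(t),\qquad g_k(t)^2=\int_0^te^{-4^k(t-\tau)/25}\norm{\Delta_kF(\tau)}_2^2\,d\tau .
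\]
By the Cauchy--Schwarz inequality, \eqref{P3} and Corollary \ref{cor:current},
\[
\sum_{k\ge1}2^{5k/2}\norm{g_k}_{L^2_t}\lesssim\sum_{k\ge1}2^{3k/2}\norm{\Delta_kF}_{L^2L^2}\lesssim\norm F_{L^2\dot H^2}\le C_K .
\]
For the data, we set $a_k=2^{3k/2}\norm{\Delta_kU_0}_2$ and expand the square:
\[
\int_0^\infty\Big(\sum_k2^ke^{-4^kt/50}a_k\Big)^2dt=50\sum_{k,l}\frac{2^{k+l}a_ka_l}{4^k+4^l}\lesssim\sum_{k,l}2^{-|k-l|}a_ka_l\lesssim\norm{U_0}_{H^{3/2}}^2 .\qedhere
\]
\end{proof}

\section{Asymptotic analysis of the electromagnetic field}\label{sec:asymptotic}

We now show that \eqref{K} implies the conditions \eqref{conditions} for large $c$, with a number $A$ that does not depend on $K$.

\subsection{The displacement current}

\begin{prop}\label{prop:D}
We have $\norm D_{L^2H^1}\le C_Kc^{-1/2}$.
\end{prop}

\begin{proof}
The momentum equation and Corollary \ref{cor:current} give
\[
\norm{\partial_tu}_{L^2L^2}\le\nu\norm{\Delta u}_{L^2L^2}+\norm u_{L^2L^\infty}\norm{\nabla u}_{L^\infty L^2}+\norm j_{L^2L^3}\norm B_{L^\infty L^6}\le C_K ,
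\]
while $\partial_tB=-\curl(cE)$ is bounded in $L^2H^{1/2}$ by \eqref{sobolev}. Since $u$ and $B$ are bounded in $L^\infty L^6$, the field $\partial_t(u\times B)$ is bounded in $L^2L^{3/2}\subset L^2H^{-1/2}$. Therefore $\norm{\partial_tG}_{L^2H^{-1/2}}\le C_K$.

We take the $H^1$ inner product of the identity $D+cE=G$ with $D=c^{-1}\partial_tE$:
\[
\norm D_{H^1}^2+\frac12\frac d{dt}\norm E_{H^1}^2=c^{-1}\langle\partial_tE,G\rangle_{H^1}.
\]
An integration by parts in time yields
\[
\norm D_{L^2H^1}^2\le\tfrac12\norm{E_0}_{H^1}^2+\frac2c\norm E_{L^\infty H^{3/2}}\norm G_{L^\infty H^{1/2}}+\frac1c\norm E_{L^2H^{5/2}}\norm{\partial_tG}_{L^2H^{-1/2}} .
\]
Here $\norm{E_0}_{H^1}^2\le\norm{E_0}_{H^{1/2}}\norm{E_0}_{H^{3/2}}\le M^2/c$, and the other four norms are at most $C_K$.
\end{proof}

\subsection{An almost-parabolic estimate}

\begin{prop}\label{prop:Gamma}
There is an absolute constant $C_*$ such that
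\[
\norm\Gamma_{L^4L^4}^{12/5}\le C_*M^{12/5}+C_Kc^{-1/4}.
\]
\end{prop}

\begin{proof}
Let $p=\frac{12}5$, so that $H^{1/4}\subset L^p$. Applying \eqref{hardy} to $B$ and to $\partial_tB=-c\curl E$ gives $\norm\Gamma_p\lesssim\norm B_{H^{3/2}}$ and $\norm{\partial_t\Gamma}_p\lesssim c\norm E_{H^{9/4}}$. By \eqref{H}, and by \eqref{sobolev} with $s=\frac32$ and $s=\frac94$, it follows that
\begin{equation}\label{errors}
\norm{\Gamma_0}_p\lesssim M,\qquad\norm\Gamma_{L^\infty L^p}\le C_K,\qquad c^{-2}\norm{\partial_t\Gamma}_{L^\infty L^p}+c^{-1}\norm{\partial_t\Gamma}_{L^2L^p}\le C_Kc^{-1/4}.
\end{equation}

Eliminating $E$ from \eqref{maxwell} gives $c^{-2}\partial_t^2B+\partial_tB-\Delta B=\curl(u\times B)$. By \eqref{id1} and \eqref{id2}, this reads
\[
\partial_t\Gamma+u\cdot\nabla\Gamma-\Lambda\Gamma=-c^{-2}\partial_t^2\Gamma .
\]
We multiply by $|\Gamma|^{p-2}\Gamma$, use \eqref{dissip}, and integrate the right-hand side by parts in time. For $g=|\Gamma|^{p/2}$, the result is
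\[
\norm g_{Y^0}^2\lesssim\norm{\Gamma_0}_p^p+c^{-2}\norm{\partial_t\Gamma}_{L^\infty L^p}\norm\Gamma_{L^\infty L^p}^{p-1}+c^{-2}\norm{\partial_t\Gamma}_{L^2L^p}^2\norm\Gamma_{L^\infty L^p}^{p-2}.
\]
By \eqref{errors}, the right-hand side is $\lesssim M^p+C_Kc^{-1/4}$. Finally, $Y^0\subset L^\infty L^2\cap L^2L^6\subset L^{10/3}L^{10/3}$, with constants independent of $T$, and $g^{10/3}=\Gamma^4$.
\end{proof}

\section{Closing the estimates and proof of Theorem \ref{thm:main}}

\subsection{Approximation by smooth solutions}\label{sec:approx}

We regularize the data and leave the equations unchanged. If $(u_0,U_0)$ is admissible and satisfies \eqref{H}, then for $\delta>0$ the data $e^{\delta\Delta}(u_0,U_0)$ are smooth and admissible, and they satisfy \eqref{H} with $2M$ in place of $M$. Only the term $\Omega_0$ needs checking. Let $h=e^{\delta\Delta}\Omega_0$. The identity $e^{\delta\Delta}(x_if)=(x_i+2\delta\partial_i)e^{\delta\Delta}f$ gives
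\[
e^{\delta\Delta}\omega_0=\big(h+2\delta r^{-1}\partial_rh\big)x^\perp .
\]
As $r^{-1}\partial_rh=e_\theta\cdot(\nabla^2h)e_\theta$, the new quotient has $L^2$ norm at most $\norm h_2+2\delta\norm{\nabla^2h}_2\le2\norm{\Omega_0}_2$.

For fixed $c$, smooth data generate a smooth local solution. Indeed, let $m\ge2$ be an integer. The maps $(u,U)\mapsto u\otimes u$, $j$ and $j\times B$ are locally Lipschitz on the algebra $H^m$. The heat flow gains one derivative at the integrable cost $t^{-1/2}$, and the undamped Maxwell group is unitary. The contraction principle thus gives a unique maximal solution in $C([0,T^*);H^m)$, whose norm blows up at $T^*$ if $T^*<\infty$. It is admissible if the data are. The $H^m$ energy estimate and the tame bound $\norm{fg}_{H^m}\le C_m(\norm f_{H^2}\norm g_{H^m}+\norm f_{H^m}\norm g_{H^2})$ give
\[
\frac d{dt}\norm{(u,U)}_{H^m}^2\le C(\nu,c,m)\big(1+\norm u_{H^2}^2\big)\big(1+\norm U_{H^2}^2\big)\norm{(u,U)}_{H^m}^2 .
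\]
So $T^*$ does not depend on $m$, and
\begin{equation}\label{blowup}
T^*<\infty\quad\Longrightarrow\quad\norm u_{L^2(0,T^*;H^2)}+\norm U_{L^\infty(0,T^*;H^2)}=\infty .
\end{equation}

\subsection{Weak--strong stability}

By a weak solution obeying \eqref{energy} we mean a distributional solution which is weakly continuous in $L^2$ and satisfies \eqref{energy} for all $t\ge0$. No symmetry is required.

\begin{prop}\label{prop:stability}
Let $V_i=(u_i,E_i,B_i)$, $i=1,2$, be two such solutions, and denote differences by $\tilde V=V_1-V_2$, $\tilde\jmath=j_1-j_2$. If $u_2\in Y^1$, $U_2\in L^\infty H^1$ and $j_2\in L^2L^3$, then
\[
\norm{\tilde V}_{L^\infty L^2}+\norm{(\nabla\tilde u,\tilde\jmath)}_{L^2L^2}\le C\norm{\tilde V(0)}_2,
\]
where $C$ depends only on $\nu$ and on upper bounds for $\norm{u_2}_{Y^1}$ and $\norm{j_2}_{L^2L^3}$.
\end{prop}

\begin{proof}
The equations give $\partial_tu_1\in L^2_\loc H^{-2}$, $\partial_tU_1\in L^2_\loc H^{-1}$ and $\partial_tV_2\in L^2_\loc L^2$. Hence the $L^2$ inner product $\langle V_1,V_2\rangle$ may be differentiated by the product rule. Using Ohm's law to eliminate $cE_1$ and $cE_2$, we find
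\[
\frac d{dt}\langle V_1,V_2\rangle+2\nu\langle\nabla u_1,\nabla u_2\rangle+2\langle j_1,j_2\rangle=-Q,
\]
where
\[
Q=\langle\tilde u\cdot\nabla\tilde u,u_2\rangle+\langle j_2\times\tilde B,\tilde u\rangle+\langle u_2\times\tilde B,\tilde\jmath\rangle .
\]
Combining this with the two energy inequalities yields
\[
\norm{\tilde V(t)}_2^2+2\int_0^t\big(\nu\norm{\nabla\tilde u}_2^2+\norm{\tilde\jmath}_2^2\big)d\tau\le\norm{\tilde V(0)}_2^2+2\int_0^tQ\,d\tau .
\]
Since $|Q|\lesssim(\norm{u_2}_\infty+\norm{j_2}_3)\norm{\tilde V}_2\norm{(\nabla\tilde u,\tilde\jmath)}_2$, Young's inequality and Gr\"onwall's lemma give the result.
\end{proof}

\subsection{Existence of global solutions}

\emph{Smooth data.} Consider smooth admissible data satisfying \eqref{H}. We choose, in this order,
\[
A=\big(C_*M^{12/5}+1\big)^{5/12},\qquad K=2\Phi(\nu,M,A),
\]
and then $c_0=c_0(\nu,M)\ge1$ so large that \eqref{K} implies \eqref{conditions} for all $c>c_0$. This is possible by \eqref{sobolev} and Propositions \ref{prop:D} and \ref{prop:Gamma}.

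Let $c>c_0$ and, for $T<T^*$, let $Z(T)$ be the $Y^1$ norm of $u$ on $[0,T]$. The function $Z$ is continuous and $Z(0)\le M\le K/2$. By Proposition \ref{prop:velocity}, $Z(T)\le K$ implies $Z(T)\le K/2$. Hence $Z\le K/2$ on $[0,T^*)$. Then \eqref{sobolev} with $s=2$ and \eqref{blowup} show that $T^*=\infty$. All the estimates of Sections \ref{sec:apriori} and \ref{sec:asymptotic} therefore hold on $\mathbb R^+$, with constants that depend only on $\nu$ and $M$.

\smallskip
\emph{General data.} Now take the data of Theorem \ref{thm:main} and $c>c_0(\nu,2M)$. Let $(u^\delta,U^\delta)$ be the global smooth solution with data $e^{\delta\Delta}(u_0,U_0)$. By Proposition \ref{prop:stability}, as $\delta\to0$, the family $(u^\delta,U^\delta)$ is Cauchy in $L^\infty L^2$ and $(\nabla u^\delta,j^\delta)$ is Cauchy in $L^2L^2$. This is enough to pass to the limit in every term of \eqref{NSM} and \eqref{energy}. The limit is an admissible solution, continuous in $L^2$, with data $(u_0,U_0)$. Along a subsequence, $\Omega^\delta=\omega_\theta^\delta/r$ converges to $\Omega$ almost everywhere.

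The operator $e^{\delta\Delta}$ does not increase the $L^2$ norm of any dyadic block. So the limit inherits the estimates of Sections \ref{sec:apriori} and \ref{sec:asymptotic}, by weak lower semicontinuity and Fatou's lemma. These contain every bound in the theorem:
\begin{itemize}
\item Proposition \ref{prop:velocity} gives the bounds on $u$ and $\Omega$.
\item Estimate \eqref{sobolev} with $s=\frac32$ gives $U\in L^\infty H^{3/2}$ and $cE\in L^2H^{3/2}$.
\item Corollary \ref{cor:current} gives $B\in L^2\dot H^1$ and, by H\"older's inequality, $j\in L^pH^{1/2}$ for $2\le p\le\infty$.
\item Corollary \ref{cor:besov} gives $U\in L^2\dot B^{5/2}_{2,1}$.
\item Estimate \eqref{besov-bound} gives $c^{-1}U\in L^\infty\dot B^{5/2}_{2,1}$, as well as the last assertion of the theorem.
\end{itemize}
Uniqueness follows from Proposition \ref{prop:stability}, and Theorem \ref{thm:main} is proved. \qed

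\section{Convergence and proof of Theorem \ref{thm:limit}}

The first two steps below are essentially those of \cite[Section 6]{AHH}. In the third, the control of high frequencies comes directly from \eqref{envelope}.

\subsection{The energy space}

The pair $(u^c,B^c)$ solves \eqref{MHD} with the additional forces $-D^c\times B^c$ and $\curl D^c$. Both are $O(c^{-1/2})$ in $L^2\dot H^{-1}$, by Proposition \ref{prop:D} and the bound $\norm{D\times B}_{6/5}\le\norm D_3\norm B_2$.

Let $c'\ge c>c_0$ and $W=(u^c-u^{c'},B^c-B^{c'})$. In the $L^2$ estimate for $W$, the nonlinear terms in which the derivative falls on $W$ cancel. The others are $\lesssim\norm{\nabla(u^c,B^c)}_3\norm W_2\norm{\nabla W}_2$. As $\nabla(u^c,B^c)$ is bounded in $L^2L^3$, Gr\"onwall's lemma gives
\[
\norm W_{Y^0}\le C_K\big(\norm{W(0)}_2+c^{-1/2}\big).
\]
Thus $(u^c,B^c)$ converges in $Y^0$, and it is bounded in $Y^1\times Y^{3/2}$. Its limit $(u,B)$ lies in the latter space and solves \eqref{MHD}. The same estimate without forces gives uniqueness. By interpolation, the convergence holds in $Y^{1/2}\times Y^s$ for every $s<\frac32$.

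\subsection{The endpoint for the velocity}

By H\"older's inequality,
\[
\norm{f\cdot\nabla g}_{L^2L^2}\lesssim\min\big(\norm f_{Y^1}\norm g_{Y^{1/2}},\norm f_{Y^{1/2}}\norm g_{Y^1}\big).
\]
So $u^c\cdot\nabla u^c\to u\cdot\nabla u$ and $B^c\cdot\nabla B^c\to B\cdot\nabla B$ in $L^2L^2$. Also $D^c\times B^c\to0$ in $L^2L^2$, by Proposition \ref{prop:D}. Since $u_0^c\to u_0$ in $H^1$, the $\dot H^1$ energy estimate for the Stokes equation shows that $u^c\to u$ in $Y^1$.

\subsection{The endpoint for the magnetic field}

Under the additional assumptions, $U_0^c$ converges in $H^{3/2}$, because $B_0^c$ converges in $L^2$ and $\norm{E_0^c}_2\le M/c$. By \eqref{mu} and \eqref{sobolev},
\[
\Big\Vert\sum_{l\ge N}\Delta_lB^c\Big\Vert_{Y^{3/2}}\lesssim\Big(\sum_{l\ge N}2^{3l}\norm{\Delta_lU^c}_X^2\Big)^{1/2}+C_Kc^{-1}\norm{U_0^c}_{H^{5/2}} .
\]
The last term tends to zero as $c\to\infty$. For $s=\frac32$, the right-hand side of \eqref{envelope} converges in $\ell^2$ as $c\to\infty$. Hence the upper limit in $c$ of the first term tends to zero as $N\to\infty$. For fixed $N$, the low frequencies $\sum_{l<N}\Delta_lB^c$ converge in $Y^{3/2}$, since they converge in $Y^0$. Therefore $B^c$ is Cauchy in $Y^{3/2}$, which proves Theorem \ref{thm:limit}. \qed

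\end{document}
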